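\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}[subsection]

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\rarr}{\rightarrow}

\begin{document}
\title[Top intersections from two markings]
{Top Intersections of Divisors on $\M_{0,n}(\proj^r,d)$
from Two Markings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{{\bf Introduction}}
Fix integers $r\geq 2$, $d\geq 0$, $n\geq 0$, with $n\geq 3$ if $d=0$.
The degree $d$ stable maps from complex $n$-pointed curves of genus $0$
to $\proj^r$ have a coarse moduli space $\M=\M_{0,n}(r,d)$ of dimension
$$m=(r+1)d+r+n-3.$$
Its singularities are finite quotients, so any $m$ Weil divisors have a
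rational intersection number.

Three kinds of divisor classes are considered. The class $\LL_i$ is the
pull-back of the hyperplane class by evaluation at the $i^{th}$ marking.
The class $\HH$ is that of the maps meeting a fixed linear space of
codimension $2$, with $\HH=0$ if $d=0$. Finally, there is the set
$\Delta$ of boundary components. A node cuts the domain of a map into
two {\em sides}. A side is recorded by the pair $\alpha=(A,a)$ of its
markings and its degree, and the opposite side is then
$\bar\alpha=(\{1,\ldots,n\}\setminus A,\ d-a)$. By stability, a side of
degree $0$ carries at least two markings. The elements of $\Delta$
correspond to the unordered pairs $\{\alpha,\bar\alpha\}$ which obey this
rule.

This paper gives a short proof of the main result of R. Pandharipande's
paper [P].
\begin{pr}
\label{top}
Every product of $m$ classes from $\{\LL_i\}\cup\Delta\cup\{\HH\}$ on $\M$
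can be evaluated by an explicit algorithm.
\end{pr}
\noindent
The cotangent line classes $\psi_i$ will also be allowed as factors.
The enumerative consequence drawn in [P] is recovered as well.
\begin{pr}
\label{charny}
All characteristic numbers of rational curves in $\proj^r$, including
those with hyperplane tangencies, can be evaluated by an explicit
algorithm.
\end{pr}

Proposition (\ref{top}) rests on two observations.
\begin{enumerate}
\item[(i.)] If $n\geq 2$, each of the classes is a combination of $\LL_1$,
$\LL_2$, and boundary components. A top product of $\LL_1$ and $\LL_2$ is
pulled back from $\proj^r\times\proj^r$, and so vanishes except in two
trivial cases. Hence {\em every} top product moves to the boundary,
whether or not it has a boundary factor.
\item[(ii.)] If $n=1$, a second marking is added, and the product is
multiplied by $(\LL_2-\LL_1)/d$ instead of the usual $\LL_2/d$. The
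boundary of $\M_{0,2}(r,d)$ contains a copy of $\M_{0,1}(r,d)$, which would
make the recursion circular. The class $\LL_2-\LL_1$ vanishes on that
copy, and every other boundary component lowers the degree.
\end{enumerate}

Earlier recursive methods end in a family of numbers which must be found by
a second theorem. In [P], the products without a boundary factor are taken
from the First Reconstruction Theorem of M. Kontsevich and Y. Manin
([K-M1]), a separate induction on the WDVV equations. The divisor relations
of [P] depend on a determination of $Pic(\M)\otimes\Q$. The topological
recursions of [K-M2] and [G-K-P] also end in the primary Gromov-Witten
invariants. Those of [B-K] and [L-P] end in the $1$-point descendants,
supplied by A. Givental's formula ([G]). Torus localization ([K]) is
another route. It requires the localization theorem for stacks, the fixed
loci, and the weights of their normal bundles. The proof below needs none
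of these inputs. It consists of one divisor identity, the rule for
restricting to the boundary, and one induction.

The first two ingredients are known, and both are proven here.
Lemma (\ref{zero}) is the bilinear form of a relation of A. J. de Jong and
J. Starr ([dJ-S]). Over a curve, it is the ruled surface calculation used by
L. Caporaso and J. Harris ([C-H]) and by Z. Ran ([R]) to count rational
curves. The relations drawn from it in section (\ref{normal}) can be
obtained from [P] or [L-P]. Induction over boundary components is the
strategy of [P], and Lemma (\ref{split}) is the usual excess intersection
formula. The nilpotence of evaluation classes is exploited in [K-M1], [R],
and [S]. The contribution of this paper is that (i) and (ii) together
close the induction. Step (ii) does not seem to appear in these works.

Section (\ref{rel}) contains the divisor relations. Proposition (\ref{top})
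is proven in sections (\ref{base})--(\ref{rec}), and Proposition
(\ref{charny}) in section (\ref{tang}). Three examples are worked in
section (\ref{exam}).

\section{Divisor Classes Modulo the Boundary}
\label{rel}
\setcounter{subsection}{-1}
\subsection{Conventions}
From now on $\M$ denotes the moduli stack, and Chow groups have rational
coefficients ([Vi]). The following foundational facts are assumed
([K], [B-M], [F-P]).
\begin{enumerate}
\item[(F1.)] $\M$ is a nonsingular, proper, irreducible Deligne-Mumford
stack. At a map with nodes $q_1,\ldots,q_k$, there are functions
$t_1,\ldots,t_k$, part of a system of \'etale coordinates on $\M$, such
that the universal curve is given near $q_j$ by $uv=t_j$.
\item[(F2.)] The universal curve $\pi:U\rarr\M$ is the forgetful map from
$U=\M_{0,n+1}(r,d)$. Its $i^{th}$ section $S_i$ is the boundary component
with side $(\{i,n+1\},0)$. The cotangent line classes satisfy
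$\pi^*\psi_i=\psi_i-S_i$.
\item[(F3.)] Stable maps with a chosen node and a chosen side $(A,a)$ of
that node are parametrized, via gluing, by
$$\M_{0,|A|+1}(r,a)\times_{\proj^r}\M_{0,n-|A|+1}(r,d-a).$$
\end{enumerate}
Evaluation maps are $PGL_{r+1}$-equivariant, hence smooth. Their fibers are
connected since $\proj^r$ is simply connected.

The classes $\LL_i$, $\psi_i$, $\HH$, and $K\in\Delta$ will be called
{\em standard}. Let $\mu:U\rarr\proj^r$ be the universal map, and let
$h=\mu^*c_1(\oh(1))$. Then
\begin{equation}
\label{push}
\pi_*(h^2)=\HH,\qquad \pi_*(hS_i)=\LL_i,\qquad \pi_*(S_i^2)=-\psi_i,
\end{equation}
and $S_iS_j=0$ for $i\neq j$.
The pull-back by $\pi$ of a standard class is a known combination of
standard classes. Indeed, $\pi^*\LL_i=\LL_i$ and $\pi^*\HH=\HH$, the class
$\pi^*\psi_i$ is given in (F2), and $\pi^*K$ is the reduced divisor obtained
by placing the new marking on either side of the node.

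Nothing is lost in passing to the stack. Since $r\geq 2$, the general
points of $\M$, of each boundary component, and of the incidence divisor
have no automorphisms. So the map to the coarse space has degree $1$ and
pulls $\LL_i$, $K$, $\HH$ back to the classes of the same names. The top
products on the two spaces therefore agree.

\subsection{Line Bundles of Fiber Degree $0$}
Let $n\geq 1$. The first marking distinguishes the two sides of any node.
Choose one side of each $K\in\Delta$.
\begin{lm}
\label{zero}
Let $X$, $Y$ be the classes of line bundles on $U$ of degree $0$ on the
fibers of $\pi$. Let $x_K$, $y_K$ be their degrees on the chosen side of
the general fiber over $K$. Then
$$\pi_*(XY)=-\sum_{K\in\Delta}x_Ky_K\,K.$$
\end{lm}
\begin{proof}
The maps with two or more nodes form a locus of codimension at least $2$,
which may be removed. Let $E_K\subset U$ be the divisor swept out by the
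chosen side over $K$. On a fiber over $K$, the divisor $E_K$ has degree $1$
on the opposite side, and hence $-1$ on the chosen side. So $X+\sum x_KE_K$
has degree $0$ on every component of every fiber. The fibers are trees of
rational curves, so by cohomology and base change this class is pulled back
from $\M$. Since $Y$ has fiber degree $0$, the projection formula gives
$$0=\pi_*\Big(\big(X+\sum x_KE_K\big)\,Y\Big)
=\pi_*(XY)+\sum x_Ky_K\,K.$$
\end{proof}

\subsection{The Classes $\HH$, $\LL_i$, $\psi_i$}
\label{normal}
\begin{lm}
\label{two}
If $n\geq 2$, every standard class is an explicit linear combination of
$\LL_1$, $\LL_2$, and boundary components.
\end{lm}
\begin{proof}
Let $d\geq 1$. The class $h-dS_i$ has fiber degree $0$. Its degree
$x_{i,K}$ on the chosen side $(A,a)$ of $K$ is $a-d$ if $i\in A$, and $a$
otherwise. Put $B_{ij}=\sum_K x_{i,K}\,x_{j,K}\,K$. Lemma (\ref{zero}),
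applied to $h-dS_i$ and $h-dS_j$, gives by (\ref{push})
$$\HH-d\LL_i-d\LL_j=-B_{ij}\quad(i\neq j),\qquad
\HH-2d\LL_i-d^2\psi_i=-B_{ii}.$$
These equations are solved in turn:
\begin{equation}
\label{solve}
\begin{aligned}
\HH&=d(\LL_1+\LL_2)-B_{12},\\
\LL_i&=\LL_2+(B_{1i}-B_{12})/d\qquad(i\geq 3),\\
\psi_i&=(\HH-2d\LL_i+B_{ii})/d^2.
\end{aligned}
\end{equation}

If $d=0$, then $\HH=0$ and all $\LL_i$ are equal. Take distinct markings
$i,j,k$. Lemma (\ref{zero}), applied to $S_i-S_j$ and $S_i-S_k$, shows that
$\psi_i$ is the sum of the boundary components which separate $i$ from both
$j$ and $k$.
\end{proof}

\section{Top Intersection Products}
\label{inter}
\subsection{Products of $\LL_1$ and $\LL_2$}
\label{base}
Let $n\geq 2$ and $p+q=m$. Then
\begin{equation}
\label{seed}
\int_{\M}\LL_1^p\LL_2^q=
\begin{cases}
1&\text{if } (d,n)=(0,3),\\
1&\text{if } (d,n)=(1,2) \text{ and } p=q=r,\\
0&\text{otherwise.}
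\end{cases}
\end{equation}
To see this, note that $\LL_i^{r+1}=0$. If $d=0$, then $\LL_1=\LL_2$ and
$m=r+n-3$. Only $n=3$ survives, and there $\M=\proj^r$. If $d\geq1$, then
$$m=2r+(r+1)(d-1)+(n-2).$$
Only $d=1$, $n=2$, $p=q=r$ survives, and the product counts the lines
through two points.

\subsection{Products with a Boundary Factor}
Let $n\geq 1$, and let $K\in\Delta$ have sides $\alpha=(A,a)$ and
$\bar\alpha$. Denote the two factors in (F3) by $\M'$ and $\M''$. Let
$\HH'$, $\HH''$ be their incidence classes, and let $\LL',\psi'$ and
$\LL'',\psi''$ be the classes at the two glued markings.

For a side $\gamma=(C,c)$ of any boundary component of $\M$, write
$\gamma<\alpha$ if $C\subset A$, $c\leq a$, and $\gamma\neq\alpha$. Define a
class on $\M'$ by
$$D'(\gamma)=
\begin{cases}
\text{the boundary component with side }\gamma&\text{if }\gamma<\alpha,\\
-\psi'&\text{if }\gamma=\alpha,\\
0&\text{otherwise.}
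\end{cases}$$
Define $D''(\gamma)$ on $\M''$ in the same way, using $\bar\alpha$ and
$\psi''$. Given a polynomial $G$ in the standard classes of $\M$, let
$G|_K$ be the polynomial on $\M'\times\M''$ obtained as follows. The classes
$\LL_i$, $\psi_i$ are read on the factor which carries the marking $i$. The
class $\HH$ is replaced by $\HH'+\HH''$. A boundary component $J$ with
sides $\gamma$, $\bar\gamma$ is replaced by
\begin{equation}
\label{sub}
D'(\gamma)+D'(\bar\gamma)+D''(\gamma)+D''(\bar\gamma).
\end{equation}

\begin{lm}
\label{split}
For $G$ of degree $m-1$,
$$\int_{\M}K\cdot G=\sum_{k=0}^r\int_{\M'\times\M''}
(\LL')^k\,(\LL'')^{r-k}\cdot G|_K.$$
\end{lm}
\begin{proof}
Let $\xi:\M'\times_{\proj^r}\M''\rarr\M$ be the gluing map. It is
birational onto $K$, because $\alpha\neq\bar\alpha$. Evaluation maps are
smooth, so the class of its source in $\M'\times\M''$ is the pull-back
$\sum_k(\LL')^k(\LL'')^{r-k}$ of the diagonal of $\proj^r\times\proj^r$.
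It remains to see that the substitution computes $\xi^*$. This is clear
for $\LL_i$ and $\psi_i$. It holds for $\HH=\pi_*(h^2)$, since the glued
curve is the union of the two universal curves.

In the coordinates of (F1), $\xi$ is the inclusion of a branch $t_1=0$,
where $q_1$ is the glued node. The equation of $J$ is the product of the
$t_j$ over the nodes $q_j$ with sides $\gamma,\bar\gamma$. So $\xi^*J$ has
one contribution from each such node. If $q_j$ is a node of the first
curve, it contributes the branch $t_j=0$ of the boundary of $\M'$. Its side
away from $q_1$ is $\gamma$ or $\bar\gamma$, and this side is $<\alpha$.
These branches make up exactly the boundary terms of
$D'(\gamma)+D'(\bar\gamma)$. The second curve is treated alike. The node
$q_1$ contributes only if $J=K$, and then it contributes the normal bundle
of $\xi$. By the equation $uv=t_1$, this bundle is the tensor product of
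the two tangent lines at $q_1$. Its class is
$-\psi'-\psi''=D'(\alpha)+D''(\bar\alpha)$, which accounts for the
remaining terms of (\ref{sub}).
\end{proof}
After expansion, the right side of Lemma (\ref{split}) is a linear
combination of terms of the form (top product on $\M'$)$\,\cdot\,$(top
product on $\M''$).

\subsection{The Recursion}
\label{rec}
Let $F=Z_1\cdots Z_s$ be a product of linear combinations of standard
classes on a space with at least two markings. By Lemma (\ref{two}), write
$Z_k=Z_k^\circ+\sum_K c_{k,K}K$, with $Z_k^\circ$ a combination of $\LL_1$
and $\LL_2$. Replacing the factors one at a time gives
\begin{equation}
\label{tele}
F=F^\circ+\sum_K K\cdot G_K,
\end{equation}
where
$$F^\circ=Z_1^\circ\cdots Z_s^\circ,\qquad
G_K=\sum_{k=1}^s c_{k,K}\,Z_1^\circ\cdots Z_{k-1}^\circ\,Z_{k+1}\cdots Z_s.$$

\begin{proof}[Proof of Proposition (\ref{top})]
Order the pairs $(d,n)$ with $n\geq 1$ lexicographically. Let $F$ be a top
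product of standard classes on $\M_{0,n}(r,d)$, and assume the top products
are known for all smaller pairs.

{\em Case $n\geq 2$.} Apply (\ref{tele}). The term $F^\circ$ is evaluated
by (\ref{seed}). Lemma (\ref{split}) reduces each $K\cdot G_K$ to the pairs
$(a,|A|+1)$, where $(A,a)$ is a side of $K$. These pairs are smaller than
$(d,n)$. For if $a=d$, the opposite side has degree $0$ and carries at least
two markings, so $|A|+1<n$.

{\em Case $n=1$.} Here $d\geq 1$. On $U=\M_{0,2}(r,d)$, the class
$\LL_2-\LL_1$ has fiber degree $d$. Hence
\begin{equation}
\label{lift}
\int_{\M_{0,1}(r,d)}F=\frac1d\int_{\M_{0,2}(r,d)}(\LL_2-\LL_1)\cdot\pi^*F.
\end{equation}
Apply (\ref{tele}) to $\pi^*F$. The first term is again evaluated by
(\ref{seed}). The term with $K=S_1$ contributes nothing: the two evaluation
maps agree on $S_1$, so
$$(\LL_2-\LL_1)\cdot S_1=0.$$
Every other boundary component of $\M_{0,2}(r,d)$ has positive degree on
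both sides. Lemma (\ref{split}) reduces its term to degrees less than $d$.

This completes the induction. Finally, a top product $F$ on $\M_{0,0}(r,d)$
equals the top product $\frac1d\,\LL_1\cdot\pi^*F$ on $\M_{0,1}(r,d)$.
\end{proof}

\subsection{Tangency Conditions}
\label{tang}
Proposition (\ref{charny}) is deduced along the lines of [P]; see also [V]
and [G-K-P]. Consider the number $N$ of rational curves of degree $d\geq1$
which meet general linear spaces $\Lambda_2,\ldots,\Lambda_n$ of
codimensions $l_i\geq 2$ and are tangent to general hyperplanes
$\Pi_1,\ldots,\Pi_\beta$. As usual, $d\geq 2$ if $\beta>0$. To ensure
$n\geq1$, add a general hyperplane $\Lambda_1$ and put $l_1=1$. The
dimension condition then reads $\sum l_i+\beta=m$.

Let $\omega$ be the relative canonical class of $\pi$, and put
$\TT=\pi_*(h(h+\omega))$. Take $X=h-dS_1$ and $Y=h+d(\omega+S_1)$ in Lemma
(\ref{zero}). Since $S_1(\omega+S_1)=0$, their product is $h^2+dh\omega$.
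On a side of degree $a$ without the first marking, their degrees are $a$
and $a-d$. Therefore
$$\TT=\frac{d-1}{d}\,\HH+\sum_{K\in\Delta}\frac{a(d-a)}{d}\,K,$$
where $a$ and $d-a$ are the degrees of the sides of $K$. Proposition
(\ref{charny}) now follows from Proposition (\ref{top}) and the next Lemma.

\begin{lm}
$\ d\cdot N=\int_{\M}\LL_1^{l_1}\cdots\LL_n^{l_n}\,\TT^\beta$.
\end{lm}
\begin{proof}
For a hyperplane $\Pi$, the stack $\mu^{-1}(\Pi)$ is nonsingular and
irreducible, and it is \'etale over the maps transverse to $\Pi$. By
adjunction, its ramification divisor $R_\Pi$ over $\M$ has class
$h(h+\omega)$ in $U$. The integral is thus the degree of the intersection
class supported on $W$, the fiber product over $\M$ of the $R_{\Pi_j}$ and
of the inverse images of the $\Lambda_i$ under evaluation.

Regard $\Lambda_i$ as $l_i$ hyperplanes, so that there are $m$ conditions
in all. By Bertini's Theorem, any given stable map fails a general
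condition of either kind. So each general condition lowers the dimension of
a given closed subset of $\M$. It follows that $W$ lies over the dense open
set $M^\circ$ of immersions of $\proj^1$ which are birational onto their
images.

Over $M^\circ$, the scheme $R_\Pi$ is defined by the condition that $\Pi$
contain the tangent line at the given point. As the $\Lambda_i$ and $\Pi_j$
vary, the parts of the schemes $W$ over $M^\circ$ therefore form a variety
$I$ which is a bundle of products of Grassmannians over the $\beta$-fold
fiber power of $U|_{M^\circ}$. So $I$ is nonsingular and irreducible. Its
dimension exceeds that of the space of all $(\Lambda_i,\Pi_j)$ by
$m+\beta-\sum l_i-2\beta=0$. By generic smoothness, the general $W$ is
finite and reduced, and the integral is its cardinality.

The general $W$ also lies in any given dense open subset of $I$. Take the
subset where the map is transverse to $\Lambda_1$, meets each other
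$\Lambda_i$ once, and has exactly one tangency, a simple one, with each
$\Pi_j$. It is nonempty, since by biduality a general tangent hyperplane to
a curve other than a line has exactly one tangency, and it is simple. Each
curve then occurs in $W$ once for each of the $d$ positions of the first
marking.
\end{proof}

\section{Examples}
\label{exam}
\subsection{Lines in $\proj^r$}
The only boundary component of $\M_{0,2}(r,1)$ is $S_1$, so the recursion
stops at once. The degree of the Grassmannian of lines is
\begin{align*}
\int_{\M_{0,0}(r,1)}\HH^{2r-2}
&=\int_{\M_{0,2}(r,1)}\LL_1(\LL_2-\LL_1)(\LL_1+\LL_2)^{2r-2}\\
&=\binom{2r-2}{r-1}-\binom{2r-2}{r-2}.
\end{align*}

\subsection{Plane Conics}
The space $\M_{0,1}(2,2)$ has one boundary component $K$. Its factors are
$\M'=\M_{0,2}(2,1)$ and $\M''=\M_{0,1}(2,1)$. Let $D$ be the boundary of
$\M'$, and let $\LL$ be the evaluation class at the node. By (\ref{sub})
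and the relations of section (\ref{normal}),
$$\xi^*K=D-\psi'-\psi'',\qquad \psi'=\HH'-2\LL+D,\qquad
\psi''=\HH''-2\LL.$$
So $\xi^*K=4\LL-\xi^*\HH$. The products $\LL_1^2\,\LL^{3-k}(\xi^*\HH)^k$
count pairs of lines, and equal $0,1,3,3$ for $k=0,1,2,3$. Hence
$$\int_{\M_{0,1}(2,2)} K^4\LL_1^2=-48\cdot1+12\cdot3-3=-15,$$
in agreement with the table in [P].

\subsection{Rational Plane Curves}
Let $d\geq 2$. The number $N_d$ of rational plane curves of degree $d$
through $3d-1$ general points is the product $\LL_1^2\HH^{3d-2}$ on
$\M_{0,1}(2,d)$. For $a+b=d$ with $a,b>0$, let $K_a$ and $J_a$ be the
boundary components of $\M_{0,2}(2,d)$ with sides $(\{1\},a)$ and
$(\{1,2\},a)$. By (\ref{solve}),
$$\HH=d(\LL_1+\LL_2)-d^2S_1+\sum_{a+b=d}(ab\,K_a-b^2J_a).$$
Since $\LL_1^3=\LL_2^3=0$, equations (\ref{lift}) and (\ref{tele}) give
$$d\,N_d=\sum_{a+b=d}\int(ab\,K_a-b^2J_a)\cdot\LL_1^2\LL_2\cdot
\big(\HH^{3d-3}+d\,\LL_2\HH^{3d-4}\big).$$
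Each term counts pairs of curves of degrees $a$ and $b$, with a choice of
one of their $ab$ intersection points. The two terms with $\HH^{3d-3}$
cancel, because the second marking has $b$ positions on $K_a$ and $a$
positions on $J_a$. What remains is
$$N_d=\sum_{a+b=d}N_aN_b
\left(a^2b^2\binom{3d-4}{3a-2}-ab^3\binom{3d-4}{3a-3}\right).$$
This is Kontsevich's formula ([K-M1]), obtained in one step of the
recursion. The calculation is close to the derivation in [C-H].

\end{document}
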